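# The replicated Influence Functional of JT gravity: replica symmetry and Rényi entropies at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rényi entropies of a black hole coupled to a bath are governed by a replicated Influence Functional, whose saddles are replica wormholes. Away from $n=1$ these saddles involve a conformal welding problem. So far they have been found perturbatively or numerically, with replica symmetry imposed by hand. We study one entangling point in JT gravity coupled to a CFT bath, on the disk topology, for arbitrary temperature and backreaction. We prove that for every integer $n\ge2$ the action has a smooth global minimum, and that every global minimum is replica symmetric. We bound the Rényi entropies from both sides by explicit expressions, valid for all values of the parameters, which coincide at high temperature and for a distant entangling point. We also compute the capacity of entanglement at every temperature. The Influence Functional proposed by Pelliconi and Sonner turns out to be a strict upper bound on the entropy, attained only in the limit of strong backreaction.

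## 1 Introduction

A black hole that exchanges radiation with a bath is an open quantum system. The entropy of its radiation is computed by replicating the gravitational path integral, where connected saddles lead to the island formula [1, 2]. That formula only uses an infinitesimal neighbourhood of $n=1$. The path integral itself is defined at integer $n$, where the twist operators backreact, and there much less is known.

Pelliconi and Sonner [3] phrased this problem in terms of the Feynman–Vernon Influence Functional [4]. They showed that the island formula follows if one replicates first and integrates out gravity afterwards, which they call Scenario $B$. For JT gravity coupled to a CFT they proposed an explicit Influence Functional for all $n$. It rests on one particular replica-symmetric gluing of the black hole to the bath.

The gluing is, however, dynamical. Its equation of motion was derived in [1], and it contains the solution of a conformal welding problem. It has been treated near $n=1$ and at high temperature in [1, 5], and integrated numerically for $1<n\le2$ by Mirbabayi [6]. The capacity of entanglement has been studied at high temperature in [7, 8, 9]. More recently, Almheiri, Lao and Maldacena [10] analysed the action that the CFT induces for the gluing on the unreplicated disk, and related it to the Loewner energy. The finite-$n$ computations all assume replica symmetry, as does the general argument of [11]. This assumption is not innocent, since it fails for other replica quantities [12, 13]. To our knowledge, it has not been shown for this model that a finite-$n$ saddle exists at general coupling, or that the symmetric saddle dominates.

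In this work we establish both facts, and use them to control the entropies. We set $\beta=2\pi$, place the entangling point at distance $b$ in the bath, and define

$$
\lambda=\frac{12S_\beta}{c},\qquad s=1-\frac1{n^2},\qquad \Lambda=-\log\left(1-e^{-2b}\right),
\tag{1.1}
$$

where $S_\beta$ is the black hole entropy above extremality. Large $\lambda$ means high temperature, or weak backreaction. The Rényi entropies take the form

$$
S_n=S_0+\frac{c}{24}\left(1+\frac1n\right)\left[2\log\frac{2\sinh b}{\varepsilon}+j(s)\right].
\tag{1.2}
$$

We show that $j$ is non-increasing in $n$, and that for all $n>1$, $\lambda>0$ and $b>0$

$$
\lambda+\frac{2\lambda}{\lambda+1}\,\Lambda\ \le\ j(s)\ <\ j(0)\ <\ \lambda\coth b .
\tag{1.3}
$$

Here $j(0)$ is the value given by the island formula, while $\lambda\coth b$ is the value proposed in [3]. We also compute $j'(0)$, and hence the capacity of entanglement, for all $\lambda$ and $b$.

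Our physical inputs are the usual ones. We work at leading order in large $c$ with $\lambda$ fixed, we keep the disk topology, and we continue to non-integer $n$ through the quotient geometry [11]. What remains is a variational problem, which we treat without approximation.

Two known ideas make this possible. The first is the identity of Viklund and Wang [14] between Loewner and Dirichlet energies, which lets us avoid solving the welding problem. Other welding-free expressions for the Loewner energy appear in [15]. The second is the reflection method of Lopes for the symmetry of minimizers [16]. A related cut-and-paste argument was used in gravity in [17].

The paper is organized as follows. In Section 2 we write the replicated action without assuming any symmetry. In Section 3 we prove existence and replica symmetry. In Section 4 we derive (1.3) and the capacity of entanglement. Section 5 discusses what is left open. Appendix A proves that the saddles are smooth, and Appendix B contains the expansions used in Section 4.

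## 2 The Influence Functional and conformal welding

### 2.1 The replicated island model

The bath is the half-cylinder $\operatorname{Re}y>0$, with $\tau=\operatorname{Im}y$ of period $2\pi$. It is glued to a hyperbolic disk along a curve with angular coordinate $\theta(\tau)$. The gravitational action is

$$
I_{\rm grav}=-S_0-\frac{S_\beta}{2\pi}\int d\tau\,\{e^{i\theta},\tau\},
\tag{2.1}
$$

where $S_\beta=16\pi^2\Phi_b/\kappa^2\beta$ in the notation of [3]. A CFT of central charge $c$ lives on both regions, with transparent boundary conditions. We consider the subsystem made of the black hole and the bath interval $[0,b]$. In the thermofield double, its complement is $[b,\infty)$ together with the other side.

The replicated bath is the $n$-fold cover branched at $y=b$. It is a disk whose boundary has length $2\pi n$, and we parametrize this boundary by the $2\pi$-periodic variable $t=\tau/n$. With $q=e^{-b}$, the conformal angle $\varphi_n$ of this disk is

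$$
\varphi_n(t)=\frac{m_b(nt)}{n},\qquad e^{im_b(\tau)}=\frac{e^{i\tau}-q}{1-qe^{i\tau}},\qquad m_b(0)=0 .
\tag{2.2}
$$

In Scenario $B$ the boundary is filled by a single smooth hyperbolic disk, and one integrates over all gluings $\theta(t)$.

We write $\langle\cdot\rangle$ for the average over a period. We denote by $\mathcal D$ the set of orientation-preserving $C^1$ circle diffeomorphisms $\theta$ such that $v=\log\theta'$ lies in the Sobolev space $H^1$. These are the configurations of finite Schwarzian action, and smooth maps are dense among them. Note that $\langle e^v\rangle=1$, so $v$ always has a zero.

For a real function on the circle, with harmonic extension $U$, we use

$$
\|\sigma\|^2=\frac1\pi\int_{|w|<1}|\nabla U|^2=2\big\langle\sigma\,|\partial|\sigma\big\rangle=\frac1{2\pi^2}\iint\frac{(\sigma(\theta_1)-\sigma(\theta_2))^2}{4\sin^2\frac{\theta_1-\theta_2}2}\,d\theta_1d\theta_2 .
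\tag{2.3}
$$

The operator $|\partial|$ multiplies the $m$-th Fourier mode by $|m|$. This is the Möbius-invariant seminorm of $H^{1/2}$, and we call its bilinear form $(\cdot,\cdot)$.

### 2.2 The action for a general gluing

We recall three facts about welding.

First, let $h$ be a $C^{k,\gamma}$ circle diffeomorphism, with $k\ge1$ and $0<\gamma<1$. There are conformal maps $G$ and $F$, from the inside and outside of the unit circle onto the two sides of a Jordan curve, such that

$$
F(e^{i\varphi})=G(e^{ih(\varphi)}),\qquad G(0)=0,\qquad F(\infty)=\infty .
\tag{2.4}
$$

They are unique up to a common factor, and are $C^{k,\gamma}$ up to the boundary with non-vanishing derivative [18]. Every $h\in\mathcal D$ is $C^{1,1/2}$.

Second, the Loewner energy, or universal Liouville action [19, 20], is

$$
I^L(h)=\big\|\log|G'|\big\|^2+\big\|\log|F'|\big\|^2-4R(h),\qquad R(h)=\log\left|\frac{F'(\infty)}{G'(0)}\right| .
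\tag{2.5}
$$

It is non-negative and vanishes only for Möbius $h$. It is unchanged when the curve is moved by a Möbius map, and when $h$ is composed with a Möbius map on either side.

Third, let a smooth curve cut a sphere into disks $D_1$ and $D_2$. The ratio $\det'\Delta_{S^2}/(\mathrm{Area}\cdot\det\Delta_{D_1}\det\Delta_{D_2})$, with Dirichlet conditions on the disks, is Weyl invariant and equals a constant times $e^{I^L/12}$ [20].

At genus zero, the metric dependence of a CFT partition function is fixed by the anomaly, and is that of $c$ free bosons. The third fact therefore gives

$$
Z_{\rm CFT}=\text{const}\times Z(D_{\rm grav})\,Z(D_{\rm bath})\,\exp\left[-\frac c{24}I^L(\theta\circ\varphi_n^{-1})\right],
\tag{2.6}
$$

where $Z(D)$ is a disk partition function with a conformal boundary condition. For $n=1$ this is the induced action of [10]. An expression in terms of welding maps on the quotient was given in [6].

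Neither disk factor depends on the gluing. For the hyperbolic disk, the Weyl factor $e^\omega=2/(1-r^2)$ obeys $|\nabla\omega|^2=e^{2\omega}-4/(1-r^2)$. As the cutoff is removed, the anomaly action is then

$$
\int|\nabla\omega|^2+2\oint\omega\,d\theta=\text{Area}+4\pi\log2=\text{Length}-2\pi+4\pi\log 2 .
$$

The length cancels in $Z_n/Z_1^n$. The bath disk contributes the one-point function of a twist operator, $(2\sinh b/\varepsilon)^{-\frac c{12}(n-1/n)}$ [21], which also fixes our convention for the cutoff $\varepsilon$. All constants enter $Z_n/Z_1^n$ with power $1-n$, and we absorb them in $S_0$.

Adding (2.1), and using $\{e^{i\theta},t\}=v''-\frac12v'^2+\frac12e^{2v}$, we find at leading order

$$
-\log\operatorname{Tr}\rho^n=(n-1)S_0+\frac c{12}\left(n-\frac1n\right)\log\frac{2\sinh b}\varepsilon+\frac{cn}{24}\,\inf_{\theta\in\mathcal D}\mathcal J_n[\theta],
\tag{2.7}
$$

with

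$$
\mathcal J_n[\theta]=\lambda+\frac\lambda{n^2}\left\langle v'^2-e^{2v}\right\rangle+\frac1n\,I^L(\theta\circ\varphi_n^{-1}).
\tag{2.8}
$$

No symmetry of $\theta$ has been assumed. The functional is invariant under the gauge transformations $\theta\to M\circ\theta$, with $M$ a Möbius map.

### 2.3 A Dirichlet principle

We now remove the welding maps from the problem. For $h\in\mathcal D$ and $0\le\alpha\le1$, define

$$
Q_\alpha(\sigma;h)=\|\sigma\|^2+\|\eta\|^2+4\alpha\big(\langle\sigma\rangle-\langle\eta\rangle\big),\qquad\eta=\sigma\circ h+\log h' .
\tag{2.9}
$$

We claim that

$$
L_\alpha(h)\equiv\min_{\sigma\in H^{1/2}}Q_\alpha(\sigma;h)=I^L(h)+2(1-\alpha^2)R(h),\qquad R(h)\ge0,
\tag{2.10}
$$

and that the minimizer is unique up to a constant. The case $\alpha=1$ is a form of the cutting identity of [14].

To prove this, set

$$
[\chi,\tilde\chi]=(\chi,\tilde\chi)+(\chi\circ h,\tilde\chi\circ h),\qquad d(\chi)=\langle\chi\rangle-\langle\chi\circ h\rangle .
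$$

Take $\sigma_0=\log|G'|$, for which $\eta_0=\log|F'|$ and $Q_1=I^L$. By the Cauchy–Riemann equations, $(1+|\partial|\sigma_0)\,d\theta$ and $(1-|\partial|\eta_0)\,d\varphi$ both equal the differential of the tangent angle of the curve. The term linear in $\chi$ therefore cancels in

$$
Q_1(\sigma_0+\chi)=I^L+[\chi,\chi].
$$

Next let $\ell=\log|G|$ on the circle, so that $d(\ell)=\langle\sigma_0\rangle-\langle\eta_0\rangle=-R$. In the same way, $(1+|\partial|\ell)\,d\theta$ and $(1-|\partial|(\ell\circ h))\,d\varphi$ both equal the differential of the polar angle along the curve. Hence

$$
[\ell,\chi]=-2d(\chi),\qquad[\ell,\ell]=2R .
\tag{2.11}
$$

These identities are first obtained for $\chi\in C^1$, and extend to $H^{1/2}$ by density. Completing the square gives

$$
Q_\alpha(\sigma_0+\chi)=I^L+2(1-\alpha^2)R+\big[\chi+(1-\alpha)\ell,\ \chi+(1-\alpha)\ell\big],
\tag{2.12}
$$

which proves the claim. Equation (2.11) also shows that $R=0$ only if $h$ is a rotation.

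We will need to know how $L_\alpha$ depends on its argument. For $\vartheta\in\mathcal D$ with $v=\log\vartheta'$, Möbius invariance of the seminorm gives

$$
L_\alpha(\vartheta\circ m_b^{-1})=\min_\eta\Big\{\|\eta-\log m_b'\|^2+\|(\eta-v)\circ\vartheta^{-1}\|^2+4\alpha\big\langle(\eta-v)e^v-(\eta-\log m_b')\,m_b'\big\rangle\Big\}.
\tag{2.13}
$$

The second term is the double integral (2.3) for $\eta-v$, weighted by the kernel

$$
\vartheta'(\tau_1)\,\vartheta'(\tau_2)\,\frac{\sin^2\frac12(\tau_1-\tau_2)}{\sin^2\frac12\left(\vartheta(\tau_1)-\vartheta(\tau_2)\right)} .
$$

This kernel is bounded above and below, and depends analytically on $v$ in the supremum norm. So (2.13) is the minimum of a coercive quadratic functional with analytic coefficients. It is therefore real-analytic in $v\in C^0\cap H^{1/2}$ and $q\in(-1,1)$.

The space $H^1$ embeds compactly in $C^0\cap H^{1/2}$. Hence $L_\alpha$, $I^L=L_1$ and $R=\frac12(L_0-L_1)$ are all *analytic and weakly continuous* functions of $v\in H^1$.

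## 3 Replica wormholes at finite $n$

In this Section we prove the following statement. *For every integer $n\ge2$ and all $\lambda,b>0$, the functional $\mathcal J_n$ attains its infimum. Every minimizer is smooth and, after a gauge transformation, satisfies*

$$
\theta\left(t+\tfrac{2\pi}n\right)=\theta(t)+\tfrac{2\pi}n,\qquad\theta(-t)=-\theta(t).
\tag{3.1}
$$

### 3.1 Existence

We fix the gauge by requiring $\theta(2\pi k/3)=2\pi k/3$ for $k=0,1,2$. Let $N=\langle v'^2\rangle$, and regard $\xi=e^{v/2}$ as a function of $\theta$. Changing variables,

$$
N=4\langle\xi_\theta^2\rangle_\theta,\qquad\langle e^{2v}\rangle=\langle\xi^2\rangle_\theta .
\tag{3.2}
$$

By the mean value theorem, $\xi=1$ somewhere in each of the three arcs. Consecutive such points are at most $4\pi/3$ apart, so Wirtinger's inequality gives $\langle(\xi-1)^2\rangle_\theta\le\frac{16}9\langle\xi_\theta^2\rangle_\theta$. Using $\xi^2\le2(\xi-1)^2+2$, we obtain

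$$
\langle v'^2-e^{2v}\rangle\ge\tfrac19N-2 .
$$

Since $I^L\ge0$, a minimizing sequence is bounded in $H^1$. Pass to a weakly convergent subsequence, which also converges uniformly. The term $N$ is lower semicontinuous, while the other terms and the gauge conditions pass to the limit. The limit is therefore a minimizer.

The same argument applies to the Schwarzian term alone. By (A.1) below, its minimizers obey $P'''+P'=0$, where $P(\theta)=e^v$, and so they are Möbius maps. This recovers the classical inequality [22]

$$
\langle e^{2v}\rangle\le1+\langle v'^2\rangle ,
\tag{3.3}
$$

with equality only for Möbius maps.

### 3.2 Replica symmetry

The map $\varphi_n$ commutes with the reflections $r_k:t\to2\pi k/n-t$. We show that a minimizer $\theta$ respects each of them.

Fix $k$, and shift the origins of $t$ and $\varphi$ to $\pi k/n$, so that $\varphi_n$ is odd. Choose a gauge with $\theta(0)=0$ and $\theta(\pi)=\pi$. Let $\theta_+$ and $\theta_-$ be the odd maps that agree with $\theta$ on $[0,\pi]$ and on $[-\pi,0]$ respectively. Their logarithmic derivatives are even extensions of the two halves of $v$, so $\theta_\pm\in\mathcal D$. The Schwarzian term is local, so its values on $\theta_+$ and $\theta_-$ add up to twice its value on $\theta$.

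For the matter term, put $h=\theta\circ\varphi_n^{-1}$ and $h_\pm=\theta_\pm\circ\varphi_n^{-1}$. Let $(\sigma,\eta)$ minimize $Q_1(\cdot\,;h)$, and let $\sigma_\pm,\eta_\pm$ be the even extensions of their halves. Then

$$
\eta_\pm=\sigma_\pm\circ h_\pm+\log h_\pm',\qquad\langle\sigma_+\rangle+\langle\sigma_-\rangle=2\langle\sigma\rangle,\qquad\langle\eta_+\rangle+\langle\eta_-\rangle=2\langle\eta\rangle .
$$

Let $U$ be the harmonic extension of $\sigma$. Reflecting its restrictions to the two half-disks gives extensions $U_\pm$ of $\sigma_\pm$, whose Dirichlet energies add up to twice that of $U$. Harmonic extensions minimize this energy, so

$$
\|\sigma_+\|^2+\|\sigma_-\|^2\le2\|\sigma\|^2 .
\tag{3.4}
$$

If equality holds, then $U_+$ is harmonic. It agrees with $U$ on a half-disk, hence everywhere, and $\sigma$ is even. The same statements hold for $\eta$.

Using $\sigma_\pm$ as trial functions in (2.10), we get $I^L(h_+)+I^L(h_-)\le2I^L(h)$. Therefore

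$$
\mathcal J_n[\theta_+]+\mathcal J_n[\theta_-]\le2\mathcal J_n[\theta],
\tag{3.5}
$$

with equality only if both $\sigma$ and $\eta$ are even.

For a minimizer, equality must hold. Integrating the relation between $\sigma$ and $\eta$ gives

$$
\int_0^\varphi e^{\eta}=\int_0^{h(\varphi)}e^{\sigma}.
$$

Both primitives are odd and strictly increasing. Hence $h$ is odd, and so is $\theta$.

In gauge-invariant terms, we have shown that for every $k$ the map $\theta\circ r_k\circ\theta^{-1}$ is the boundary value of a reflection of the hyperbolic disk. The product $r_1r_0$ is the shift by $2\pi/n$. Its conjugate by $\theta$ is thus a Möbius map of order $n$, which has a unique fixed point inside the disk.

We move this point to the origin. The Möbius map becomes a rotation, and its angle is $2\pi/n$ because rotation numbers are invariant under conjugation. The reflection associated with $r_0$ normalizes this rotation, so it also fixes the origin. A final rotation sets $\theta(0)=0$, and we arrive at (3.1).

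The fixed point is the Rényi analogue of the quantum extremal surface. Its existence has here been derived from the action. Since the saddle is a global minimum on the cover, it also has no negative modes, whether or not they preserve replica symmetry.

### 3.3 The quotient and real $n$

We may now write $\theta(t)=\vartheta(nt)/n$ with $\vartheta\in\mathcal D$. From here on $v=\log\vartheta'$, $N=\langle v'^2\rangle$ and $\alpha=1/n$.

The minimizer in (2.10) is unique up to a constant, so it inherits the $\mathbb Z_n$ symmetry. Rescaling the angle by $n$ multiplies $\|\cdot\|^2$ by $n$ and leaves averages unchanged. This gives $I^L(\theta\circ\varphi_n^{-1})=nL_\alpha(\vartheta\circ m_b^{-1})$, and $\mathcal J_n$ reduces to

$$
J_s[\vartheta]=\lambda\left\langle1+v'^2-\alpha^2e^{2v}\right\rangle+L_\alpha(\vartheta\circ m_b^{-1})=A[\vartheta]+sB[\vartheta],
\tag{3.6}
$$

where

$$
A=\lambda\left\langle1+v'^2-e^{2v}\right\rangle+I^L(\vartheta),\qquad B=\lambda\langle e^{2v}\rangle+2R(\vartheta\circ m_b^{-1}).
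\tag{3.7}
$$

Neither functional depends on $n$. By (3.3), $A\ge0$, and $A$ vanishes exactly on Möbius maps.

Equation (3.6) defines the continuation to real $n$. Using (3.3) once more,

$$
J_s\ge s\lambda(1+N).
\tag{3.8}
$$

The argument of Section 3.1 then gives a minimizer for every $s\in(0,1]$, including $n=\infty$. In Appendix A we show that minimizers are smooth, which completes the proof of the statement opening this Section. We also show there that they solve the replica wormhole equation of [1].

We define

$$
j(s)=\min_{\vartheta\in\mathcal D}\left(\frac{A[\vartheta]}s+B[\vartheta]\right).
\tag{3.9}
$$

Substituting in (2.7) gives (1.2). If we separate the twist-operator factor, as in [3], the replicated Influence Functional on its dominant saddle is

$$
\frac{\mathcal F^B_n}{(\mathcal F_1)^n}=\exp\left[(1-n)S_0-\frac c{24}\left(n-\frac1n\right)j(s)\right].
\tag{3.10}
$$

This includes the response of the matter to the gluing.

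## 4 An application: Rényi entropies and the capacity of entanglement

### 4.1 Upper bound and the island formula

Since $A\ge0$, the function $j(s)$ is non-increasing. It is bounded above by the minimum of $B$ over Möbius maps, which we call $j(0)$.

Consider a Möbius map that sends the point $p$ of the disk to the origin. In terms of the hyperbolic distance, (3.7) gives

$$
B=\lambda\cosh\operatorname{dist}(p,0)+4\log\cosh\tfrac12\operatorname{dist}(p,q).
$$

Both terms are geodesically convex, and the first has a strictly positive Hessian. There is thus a unique, non-degenerate minimum. It lies at a real point $p=e^{-a}$ with $a>b$, and

$$
j(0)=\lambda\coth a+2\log\frac{\sinh^2\frac{a+b}2}{\sinh a\,\sinh b},\qquad2\sinh a\,\sinh\frac{a-b}2=\lambda\sinh\frac{a+b}2 .
\tag{4.1}
$$

The second equation is the quantum extremal surface condition of [1, 23].

In Appendix B we show that $j(s)$ is analytic at $s=0$ and tends to $j(0)$. Equation (1.2) then gives

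$$
S=\lim_{n\to1}S_n=S_0+\min_a\left\{S_\beta\coth a+\frac c6\log\frac{2\sinh^2\frac{a+b}2}{\varepsilon\sinh a}\right\}.
\tag{4.2}
$$

This is the island formula, now obtained from the global minima of the replicated action. We will see in Section 4.3 that $j'(0)<0$, so $j(s)<j(0)$ for every $s>0$. Evaluating $B$ at $a=b$ and at $a=\infty$ also gives

$$
j(0)<\min\{\lambda\coth b,\ \lambda+2\Lambda\}.
\tag{4.3}
$$

### 4.2 Lower bound

By monotonicity it suffices to bound

$$
j(1)=\min_\vartheta\left\{\lambda(1+N)+L_0(\vartheta\circ m_b^{-1})\right\}.
$$

Write $L=L_0(\vartheta)=I^L(\vartheta)+2R(\vartheta)$. We need two inequalities.

The first is

$$
L_0(\vartheta\circ m_b^{-1})\ge\big(\sqrt{2\Lambda}-\sqrt L\big)^2 .
\tag{4.4}
$$

Let $F,G$ weld $\vartheta$, and set $\hat F(z)=1/F(1/z)$, so that $R(\vartheta)=-\log|G'(0)\hat F'(0)|$. Composing $\vartheta$ with $m_b^{-1}$ moves the marked point of the bath from $z=0$ to $z=q$. This replaces $|\hat F'(0)|$ by the conformal radius $(1-q^2)|\hat F'(q)|$, and leaves $I^L$ unchanged. Hence

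$$
L_0(\vartheta\circ m_b^{-1})=L+2\Lambda-2\log\big|\hat F'(q)/\hat F'(0)\big| .
$$

Expand $\log\big(\hat F'(z)/\hat F'(0)\big)=\sum_{k\ge1}c_kz^k$. Formula (2.5), applied to the inverted curve, shows that

$$
\sum_kk|c_k|^2=\big\|\log|\hat F'|\big\|^2\le I^L+4R\le2L .
$$

Since $\sum_kq^{2k}/k=\Lambda$, the Cauchy–Schwarz inequality gives $|\sum_kc_kq^k|\le\sqrt{2L\Lambda}$. This proves (4.4).

The second inequality compares the matter and Schwarzian actions:

$$
L\le N .
\tag{4.5}
$$

Choosing $\eta=v/2$ in (2.9) gives $L\le\frac14\|v\|^2+\|\log\xi\|^2$, where $\xi=e^{v/2}$ is again a function of the disk angle $\theta$. Fourier expansion gives $\|v\|^2\le2N$.

For the other term, insert

$$
(\log\xi_1-\log\xi_2)^2\le-(\xi_1-\xi_2)(\xi_1^{-1}-\xi_2^{-1})
$$

in the double integral (2.3). Together with (3.2), this gives

$$
\|\log\xi\|^2\le-2\big\langle(\xi^{-1}-1)\,|\partial|\xi\big\rangle_\theta\le\sqrt N\,\big\langle(\xi^{-1}-1)^2\big\rangle_\theta^{1/2}.
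$$

Returning to the variable $\tau$, and using $\langle e^v\rangle=1$,

$$
\big\langle(\xi^{-1}-1)^2\big\rangle_\theta=\big\langle(e^{v/2}-1)^2\big\rangle\le\tfrac14\big\langle(v-\langle v\rangle)(e^v-1)\big\rangle\le\tfrac14\sqrt N\,\big(\langle e^{2v}\rangle-1\big)^{1/2}\le\tfrac14N .
$$

The three inequalities follow from $(e^{v/2}-1)^2\le\frac14v(e^v-1)$, from the Cauchy–Schwarz and Poincaré inequalities, and from (3.3). Thus $\|\log\xi\|^2\le N/2$, which proves (4.5).

Combining (4.4) and (4.5),

$$
j(s)\ge\lambda+\min_{L\ge0}\Big\{\lambda L+\big(\sqrt{2\Lambda}-\sqrt L\big)^2\Big\}=\lambda+\frac{2\lambda}{\lambda+1}\,\Lambda .
\tag{4.6}
$$

This is the lower bound in (1.3).

At high temperature the gap between (4.6) and $j(0)$ is less than $2\Lambda/(\lambda+1)$, by (4.3). At large $b$ it is $O(e^{-4b})$, as one sees by evaluating $B$ at $p=q/(\lambda+1)$. The bounds are also close away from these limits. For $\lambda=b=1$, evaluating $B$ at $p=0.187$ gives $1.145<j<1.150$ for every $n$, to be compared with $\lambda\coth b\approx1.313$.

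### 4.3 The capacity of entanglement

To go beyond the island formula we deform the extremal Möbius map,

$$
\vartheta=m_a\circ(\mathrm{id}+X),\qquad X=\sum_{m\ge1}\left(x_m\sin m\tau+\tilde x_m\cos m\tau\right).
$$

In Appendix B we find

$$
A=\frac12\sum_{m\ge2}m(m^2-1)(\lambda m+1)\,(x_m^2+\tilde x_m^2)+O(X^3),\qquad\delta B=-\sum_{m\ge1}g_mx_m ,
\tag{4.7}
$$

with

$$
g_m=\left(e^{-mb}-e^{-ma}\right)\left(m+\coth\frac{a+b}2\right)-\lambda\,m\,e^{-ma}\,(m+\coth a).
\tag{4.8}
$$

The quadratic action agrees with that of [10]. The equation $g_1=0$ is the extremality condition in (4.1). Minimizing over the remaining modes gives

$$
j'(0)=-\frac12\sum_{m\ge2}\frac{g_m^2}{m(m^2-1)(\lambda m+1)} .
\tag{4.9}
$$

Since $a>b$, we have $g_m\sim me^{-mb}$ at large $m$. The sum therefore converges, and $j'(0)<0$ as promised.

The capacity of entanglement is $C_E=\partial_n^2\log\operatorname{Tr}\rho^n$ at $n=1$. From (1.2) we obtain, for all $\lambda$ and $b$,

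$$
C_E=S-S_0+\frac c6\sum_{m\ge2}\frac{g_m^2}{m(m^2-1)(\lambda m+1)} .
\tag{4.10}
$$

The difference $C_E-(S-S_0)$ is independent of $\varepsilon$ and strictly positive. It comes entirely from the non-Möbius deformations of the gluing, which are the modes that make the welding non-trivial. It vanishes as $\lambda\to\infty$, where the gravitational part of $C_E$ becomes the thermal capacity $S_\beta$, in agreement with [7].

### 4.4 Limits, and comparison with the earlier Influence Functional

The same ingredients give two expansions at finite $n$, derived in Appendix B. At large $b$, for any $\lambda$,

$$
j(s)=j(0)-\frac94\,\frac{n^2-1}{4n^2-1}\,\frac{\lambda^4\,e^{-4b}}{(2\lambda+1)(\lambda+1)^4}+O(e^{-6b}).
\tag{4.11}
$$

At large $\lambda$, for any $b$,

$$
j(s)=\lambda+2\Lambda-\frac{n^2-1}{2\lambda}\sum_{m\ge1}\frac{(m+1)^2\,e^{-2mb}}{m^2\,(n^2m^2-1)}+O(\lambda^{-2}).
\tag{4.12}
$$

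The second is the regime of the perturbation theory in [1, 5]. In both regimes, and near $n=1$, the dominant saddle is unique up to gauge transformations.

We can now identify the result of [3]. Up to a constant that can be absorbed in $\varepsilon$, its Rényi entropy per entangling point is (1.2) with $j=\lambda\coth b$. This is the value of $J_s/s$ on the configuration $\vartheta=m_b$.

Setting $a=b$ in (4.8) gives $g_m\neq0$, so that configuration is not a saddle for any $\lambda>0$. By (1.3) it always overestimates $S_n$. At high temperature the excess is

$$
\tfrac12\left(1+\tfrac1n\right)S_\beta\,(\coth b-1)+O(c),
$$

which is of order $1/G_N$.

It does become exact in the opposite limit,

$$
\lim_{\lambda\to0}\,j(s)/\lambda=\coth b .
\tag{4.13}
$$

Indeed, by (3.8) and (4.3) the minimizers satisfy $N\le\coth b-1$ and $L_\alpha(\vartheta\circ m_b^{-1})\le s\lambda\coth b$. Any weak limit as $\lambda\to0$ therefore has $R(\vartheta\circ m_b^{-1})=0$, and equals $m_b$ up to a rotation. Lower semicontinuity of the Schwarzian term gives $\liminf j/\lambda\ge\coth b$, and (4.3) gives the reverse inequality.

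## 5 Discussion

We have shown that, for one entangling point and on the disk, the replicated Influence Functional of JT gravity has a smooth dominant saddle at every temperature, and that this saddle is replica symmetric. The proof of symmetry used the reflections of the replica manifold, the locality of the Schwarzian action, and the fact that the matter action is the minimum of a Dirichlet energy. The last property plays the role of reflection positivity. Ordinary Rényi entropies come with enough reflections to generate the whole replica group, and this is why the argument succeeds.

Several questions remain open. We have not found $j(s)$ in closed form. We have proved uniqueness of the minimizer only near $n=1$, at large $b$ and at large $\lambda$, so a transition between two symmetric saddles is not excluded elsewhere. Its effect on the entropy would be confined by (1.3). The lower bound is also weak when $b\to0$, or when $\lambda$ and $b$ are both small, and it would be useful to improve it there.

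The Page curve of the eternal black hole involves two entangling points. If the connected saddle factorizes at late times, as in [1, 3, 5], its Rényi plateau is $2S_n$ and our results apply to it directly. We have not proved this factorization. Surfaces with non-contractible cycles have divergences from thin necks [10], so a global minimization cannot be carried over unchanged. For the same reason we have made no claim about higher genus, nor about the higher-dimensional theories considered in [3].

## A Smoothness and the equation of motion

Let $\vartheta$ minimize $J_s$, and let $P(\theta)=\vartheta'$, regarded as a function of the disk angle. Deform $\vartheta\to\vartheta+\epsilon Y(\vartheta)$ with $Y$ smooth. Since $\delta v=Y'$ and $\partial_\tau v=P'$,

$$
\delta\left\langle v'^2-\alpha^2e^{2v}\right\rangle=2\left\langle P'Y''-\alpha^2PY'\right\rangle_\theta .
\tag{A.1}
$$

Let $F,G$ weld $\vartheta\circ m_b^{-1}$. By (2.12), the optimal $\sigma$ is the real part of

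$$
\Sigma(w)=\log G'-(1-\alpha)\log(G/w).
$$

Because $Q_\alpha$ is stationary, we may vary it at fixed $\eta$, which means $\delta\sigma=-Y\sigma'-Y'$. With $D=w\partial_w$, we have $D\Sigma=|\partial|\sigma-i\sigma'$ on the circle. Hence

$$
\delta L_\alpha=4\big\langle(\alpha+|\partial|\sigma)\,\delta\sigma\big\rangle_\theta=-4\langle Y\operatorname{Im}\mathcal T\rangle_\theta,
\tag{A.2}
$$

where

$$
\mathcal T=D^2\Sigma-\alpha D\Sigma-\tfrac12(D\Sigma)^2=\{G^\alpha,\log w\}+\tfrac12\alpha^2 .
$$

This calculation is immediate for smooth $\vartheta$. It extends to $\mathcal D$ by continuity, because $L_\alpha$ is analytic and the $m$-th Taylor coefficient of $(D\Sigma)^2$ is bounded by $m\|\sigma\|^2$. In the sense of distributions we therefore have

$$
\lambda\,(P'''+\alpha^2P')=2\operatorname{Im}\mathcal T .
\tag{A.3}
$$

Suppose that $\vartheta\in C^{k,1/2}$. Then $\Sigma\in C^{k-1,1/2}$ on the closed disk, and $\mathcal T$ is the second derivative of a $C^{k-1,1/2}$ function. For $k\ge2$ this is clear. For $k=1$ it follows from the Hardy–Littlewood characterization of Hölder functions, since $|\mathcal T|\lesssim(1-|w|)^{-3/2}$.

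Integrating (A.3) twice gives $P\in C^{k,1/2}$, and so $\vartheta\in C^{k+1,1/2}$. Starting from $k=1$, we conclude that $\vartheta$ is smooth.

Finally, multiply (A.3) by $P^2$, and use (2.4) with the chain rule for the Schwarzian. Regarding $F$ as a function of the bath coordinate $y$, we find

$$
\lambda\,\partial_\tau\{e^{i\vartheta/n},\tau\}=2\operatorname{Im}\{F^{1/n},y\}\big|_{y=i\tau}.
\tag{A.4}
$$

This is the replica wormhole equation of [1, 6], whose coupling $\kappa$ is our $1/\lambda$.

## B Expansions of the action

### B.1 Quadratic action

For $h=\mathrm{id}+X$, to second order,

$$
Q_\alpha=\|\sigma\|^2+\|\sigma+X'\|^2+4\alpha\langle\sigma X'\rangle+2\alpha\langle X'^2\rangle .
$$

Minimizing mode by mode gives $\sigma_m=-\frac12(1+\alpha/|m|)(X')_m$, and

$$
L_\alpha=\sum_{m\in\mathbb Z}|m|(m^2-\alpha^2)|X_m|^2 .
$$

The Schwarzian term adds $\lambda\sum_m m^2(m^2-\alpha^2)|X_m|^2$. At $q=0$ we thus have

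$$
J_s=s\lambda+\frac12\sum_{m\ge1}m(m^2-\alpha^2)(\lambda m+1)(x_m^2+\tilde x_m^2)+O(X^3).
\tag{B.1}
$$

Setting $\alpha=1$, and using $A[M\circ\vartheta]=A[\vartheta]$ for Möbius $M$, gives the first formula in (4.7).

### B.2 First variation of $B$

Let $\vartheta=m_a\circ g$ with $g=\mathrm{id}+X$, and $p=e^{-a}$. The Fourier coefficients of $m_a'$ are $p^{|m|}$, and those of $m_a'^2$ are $p^{|m|}(|m|+\coth a)$. Therefore

$$
\delta\langle e^{2v}\rangle=\langle m_a'^2X'\rangle=\sum_{m\ge1}m\,p^m(m+\coth a)\,x_m .
\tag{B.2}
$$

By (2.11), $2R=\max_\chi\{-[\chi,\chi]-4d(\chi)\}$. Using Möbius invariance of the seminorm, this becomes

$$
2R(m_a\circ g\circ m_b^{-1})=\max_\chi\Big\{-\|\chi\|^2-\|\chi\circ g\|^2+4\langle m_b'\,\chi\circ g\rangle-4\langle m_a'\,\chi\rangle\Big\}.
$$

At $X=0$ the maximizer obeys $2|\partial|\chi=m_b'-m_a'$. Varying at fixed $\chi$, we get

$$
\delta(2R)=2\big\langle X\chi'\,(m_a'+m_b')\big\rangle .
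$$

Define $u_a=\sum_{m\ge1}p^me^{im\tau}$, and similarly $u_b$ with $q$ in place of $p$. Then $\chi'=-\operatorname{Im}(u_b-u_a)$ and $m_a'+m_b'=2+2\operatorname{Re}(u_a+u_b)$. The products are evaluated with

$$
u_a^2=\sum_{m\ge1}(m-1)p^me^{im\tau},\qquad u_b\bar u_a=\frac{pq}{1-pq}\,(1+u_b+\bar u_a).
$$

The result is

$$
\chi'\,(m_a'+m_b')=-\sum_{m\ge1}(q^m-p^m)\left(m+\coth\frac{a+b}2\right)\sin m\tau .
\tag{B.3}
$$

Together with (B.2), this gives (4.8).

### B.3 Control of the remainders

We must check that the global minimizers lie where we expand. By (3.8) and (4.3), every minimizer obeys

$$
N\le\min\{\coth b-1,\ 2\Lambda/\lambda\}.
\tag{B.4}
$$

*The limit $s\to0$.* Minimizers are bounded in $H^1$, and satisfy $A\le sj(0)$ and $B\le j(0)$. Any weak limit is therefore a Möbius map that minimizes $B$, namely $m_a$ up to a rotation. The convergence is strong, because $A\to0$ and $A-\lambda N$ is weakly continuous.

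Near $m_a$ we write $\vartheta=M\circ(\mathrm{id}+X)$. Here $M$ is a Möbius map modulo rotations, and $X\in H^2$ has no modes with $|m|\le1$. The stationarity conditions are

$$
\partial_XA+s\,\partial_XB=0,\qquad\partial_MB=0 .
$$

At $s=0$ their Jacobian is block triangular. Its diagonal blocks are invertible, by (4.7) and by the non-degeneracy shown in Section 4.1. The analytic implicit function theorem gives a unique nearby solution, analytic in $s$, with

$$
x_m=\frac{s\,g_m}{m(m^2-1)(\lambda m+1)}+O(s^2),\qquad\tilde x_m=O(s^2).
$$

The shift of $M$ is $O(s)$, and changes $j$ only at order $s^2$. Substituting in (3.9) gives (4.9).

*Large $b$.* By (B.4), minimizers converge to the identity, up to a rotation. The Hessian (B.1) is invertible there. The minimizer is thus unique and $j$ is analytic in $q$. It is also even in $q$, since $q\to-q$ amounts to shifting $\tau$ by $\pi$.

We expand around $m_a$, where $J_s=sj(0)$ and the gradient is $-sg_m$. From (4.1), $p=q/(\lambda+1)+O(q^3)$. Hence $g_1=0$ and

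$$
g_2=\frac{3\lambda^2q^2}{(\lambda+1)^2}+O(q^4),
$$

while the rest of the gradient is $O(q^3)$. The Hessian is (B.1) up to $O(q)$. Minimizing,

$$
j(s)=j(0)-\frac{s\,g_2^2}{4(4-\alpha^2)(2\lambda+1)}+O(q^5).
$$

Evenness improves the error to $O(q^6)$, which gives (4.11).

*Large $\lambda$.* By (B.4), minimizers again converge to the identity. The functional $J_s/\lambda$ is analytic in $1/\lambda$, and its Hessian at $1/\lambda=0$ has eigenvalues $m^2(m^2-\alpha^2)>0$. At the identity, $J_s=s(\lambda+2\Lambda)$, and the gradient is $-s(m+1)q^m$, as follows from (4.8) with $a=\infty$. The implicit function theorem gives uniqueness, and minimizing the quadratic approximation gives (4.12).
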